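\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large{\sc An elementary proof of the torsion estimate}}\\[0.2cm]
{\Large{\sc for critical normal sections in $\mathbb R^{n+2}$}}\\[1cm]
{\small\bf Abstract}\\[0.4cm]
\begin{minipage}{12cm}
{\small We give a short proof of the pointwise bound of Fr\"ohlich and M\"uller for the torsion coefficients of a critical normal section of a disc immersed in $\mathbb R^{n+2}$. Neither Wente's inequality nor Heinz's gradient estimate is needed: we use Green's formula and the fact that the superlevel sets of its gradient kernel are round discs. The resulting bound is explicit and requires no smallness of the normal curvature.}
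\end{minipage}
\end{center}
{\small MSC 2020: 53A07, 35J60, 35B45}

\section{Introduction}
Let $X$ be a conformally parametrized immersion of the closed unit disc $B$ into $\mathbb R^{n+2}$. This note concerns orthonormal normal sections $\mathcal N$ of $X$ at which the \emph{total torsion}
\[
  \mathcal T_X(\mathcal N)=\sum_{\sigma,\vartheta=1}^n\iint_B\Big\{(T_{\sigma,1}^\vartheta)^2+(T_{\sigma,2}^\vartheta)^2\Big\}\,du\,dv
\]
is stationary; the notation is explained in section 2. S.\,Fr\"ohlich and F.\,M\"uller treated $n=2$ in \cite{FM1}. For $n\ge3$, their main estimate \cite[subsection 6.4]{FM2} reads as follows. If $\mathbf S$ is the curvature of the normal bundle and
\begin{equation}\label{FMcond}
  \frac{\sqrt{n-2}}2\left(\frac{n-2}{4\pi}\,\mathcal T_X(\mathcal N)+\gamma(n)\|\mathbf S\|_\infty\right)<1,
\end{equation}
where $\gamma(n):=\min\{\frac14\sqrt{n(n-1)/2},\sqrt2\}$, then
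\begin{equation}\label{FMest}
  \|T_{\sigma,i}^\vartheta\|_\infty\le c\big(n,\|\mathbf S\|_\infty,\mathcal T_X(\mathcal N)\big)<+\infty
  \quad\mbox{for all}\ i,\sigma,\vartheta.
\end{equation}
The result is applied to minimizing sections in \cite{FM3}; see also the lectures \cite{F} on the subject.

The proof in \cite{FM2}, the only one we know of, passes to a potential $\mathbf G$ of the torsion coefficients. It bounds $\|\mathbf G\|_\infty$ by Wente's inequality with the optimal constant \cite{T}, and then invokes E.\,Heinz's global gradient estimate for small solutions of systems with quadratic growth \cite[Chap.~XII, \S\,3]{S}.

We keep the potential but dispense with both theorems and with any bound for $\|\mathbf G\|_\infty$. Green's formula and the computation of the radius of a disc give directly
\[
  \|\nabla\mathbf G\|_\infty\le\sqrt{\frac{(n-2)\,\mathcal T_X(\mathcal N)}{8\pi}}\;\|\nabla\mathbf G\|_\infty+\|\mathbf S\|_\infty\,,
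\]
and (\ref{FMcond}) makes the square root less than $1$. Two familiar ideas lie behind this:
\begin{itemize}
\item[-]
Absorbing the quadratic term of a small connection in Coulomb gauge is the device of K.\,Uhlenbeck \cite{U}, who works in Sobolev norms with an unspecified threshold.
\item[-]
Bounding $\|\nabla g\|_\infty^2$ by a multiple of $\|\Delta g\|_1\|\Delta g\|_\infty$ is standard for planar flows, see e.g.\ \cite{ISG}. Sharp gradient bounds by rearrangement are due to A.\,Cianchi \cite{C}, and D.\,Kalaj \cite{K} computed the $L^p$-norms of the kernel we use. We claim no priority for the linear inequality in subsection 5.1. Our point is that it takes a few lines to prove, with a constant good enough for the whole range (\ref{FMcond}).
\end{itemize}
The note is arranged as follows:
\begin{itemize}
\item
Section 2 fixes the notation.
\item
Section 3 derives the system for $\mathbf G$. This material is from \cite{FM2}, and we include the proofs in matrix form.
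\item
Section 4 is a supplement which the main proof does not use. It obtains the vanishing theorem of \cite{FM2} for flat normal bundles by integration by parts alone.
\item
Section 5 contains the linear inequality and the proof of (\ref{FMest}).
\end{itemize}
The lower bound for $\mathcal T_X$ in \cite[subsection 6.1]{FM2} already has an elementary proof and is not discussed here.

\section{Setting and notation}
\subsection{Immersions and normal sections}
We write $w=(u,v)=(u^1,u^2)=u+iv$ and $B=\{|w|\le1\}$, with interior $\mathring B$. Throughout, $n\ge2$ and, as in \cite{FM2}, $X\in C^4(B,\mathbb R^{n+2})$ is a conformally parametrized immersion. An \emph{orthonormal normal section} (ONS) $\mathcal N$ consists of fields $N_1,\ldots,N_n\in C^3(B,\mathbb R^{n+2})$ which are orthonormal and perpendicular to $X_u,X_v$. Let $\mathbf N$ be the matrix with rows $N_\sigma$.

The space $so(n)$ of skew-symmetric matrices carries the inner product
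\[
  \langle\mathbf A,\mathbf C\rangle:=\sum_{\sigma<\vartheta}a_{\sigma\vartheta}c_{\sigma\vartheta}=-\tfrac12\operatorname{tr}(\mathbf A\mathbf C)
\]
and the associated norm $|\cdot|$. We put $[\mathbf A,\mathbf C]:=\mathbf A\mathbf C-\mathbf C\mathbf A$, and $\|\cdot\|_p$ is the norm of $L^p(B)$. The Lebesgue area element is omitted from integrals.

\subsection{Torsion and curvature}
The \emph{torsion coefficients} $T_{\sigma,i}^\vartheta=N_{\sigma,u^i}\cdot N_\vartheta^t$ and the \emph{curvature coefficients} $S_{\sigma,12}^\vartheta$ are the entries of the skew-symmetric matrices
\begin{equation}\label{TS}
  \mathbf T_i:=\mathbf N_{u^i}\mathbf N^t\quad(i=1,2),\qquad
  \mathbf S:=\mathbf T_{1,v}-\mathbf T_{2,u}+[\mathbf T_1,\mathbf T_2].
\end{equation}
Thus $|\mathbf S|$ is the length of the vector $\mathcal S=(S_{\sigma,12}^\vartheta)_{\sigma<\vartheta}$ used in \cite{FM2}, and
\begin{equation}\label{total}
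  \mathcal T_X(\mathcal N)=2\iint_B\big(|\mathbf T_1|^2+|\mathbf T_2|^2\big).
\end{equation}
\begin{definition}
An ONS is critical if the derivative of $\mathcal T_X$ along $\mathbf R(\cdot,\varepsilon)\mathbf N$ vanishes at $\varepsilon=0$ for every smooth family $\mathbf R(w,\varepsilon)\in SO(n)$ with $\mathbf R(\cdot,0)$ the identity.
\end{definition}

\section{The elliptic system of a critical section}
\subsection{The potential $\mathbf G$}
\begin{proposition}
For a critical ONS there is $\mathbf G\in C^3(B,so(n))$ with
\begin{equation}\label{pot}
  \mathbf G_u=-\mathbf T_2,\quad\mathbf G_v=\mathbf T_1\quad\mbox{in}\ B,\qquad\mathbf G=0\quad\mbox{on}\ \partial B.
\end{equation}
With $|\nabla\mathbf G|^2:=|\mathbf G_u|^2+|\mathbf G_v|^2$, it satisfies
\begin{equation}\label{system}
  \Delta\mathbf G=\mathbf S-[\mathbf G_u,\mathbf G_v],\qquad
  \|\nabla\mathbf G\|_2^2=\tfrac12\,\mathcal T_X(\mathcal N).
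\end{equation}
\end{proposition}
\begin{proof}
Take $\mathbf R=\exp(\varepsilon\mathbf A)$ with $\mathbf A\in C^\infty(B,so(n))$. The torsion matrices $\widetilde{\mathbf T}_i$ of $\mathbf R\mathbf N$ satisfy
\[
  \mathbf R^t\,\widetilde{\mathbf T}_i\,\mathbf R=\mathbf T_i+\mathbf R^t\mathbf R_{u^i}=\mathbf T_i+\varepsilon\mathbf A_{u^i}+O(\varepsilon^2).
\]
Conjugation by $\mathbf R$ preserves the norm, so criticality gives
\[
  \iint_B\big(\langle\mathbf T_1,\mathbf A_u\rangle+\langle\mathbf T_2,\mathbf A_v\rangle\big)=0.
\]
As $\mathbf A$ is arbitrary, $\mathbf T_{1,u}+\mathbf T_{2,v}=0$ in $B$ and $u\mathbf T_1+v\mathbf T_2=0$ on $\partial B$. By the first equation, $-\mathbf T_2\,du+\mathbf T_1\,dv$ has a primitive $\mathbf G$. By the second, $\mathbf G$ is constant on $\partial B$, and we subtract this constant. Now (\ref{system}) restates (\ref{TS}) and (\ref{total}).
\end{proof}

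\subsection{The size of the quadratic term}
\begin{proposition}
The potential satisfies
\begin{equation}\label{growth}
  |\Delta\mathbf G|\le\frac{\sqrt{n-2}}2\,|\nabla\mathbf G|^2+|\mathbf S|\quad\mbox{in}\ B.
\end{equation}
\end{proposition}
\begin{proof}
Regard $\mathbf A=\mathbf G_u$ and $\mathbf C=\mathbf G_v$ as vectors indexed by the two-element subsets of $\{1,\ldots,n\}$. For $\sigma<\vartheta$, the $(\sigma,\vartheta)$-entry of $[\mathbf A,\mathbf C]$ is the sum of the $n-2$ numbers
\[
  a_{\sigma\omega}c_{\omega\vartheta}-c_{\sigma\omega}a_{\omega\vartheta},\qquad\omega\notin\{\sigma,\vartheta\}.
\]
Up to sign, this number is the $2\times2$ minor of the two vectors at the indices $\{\sigma,\omega\}$ and $\{\omega,\vartheta\}$. Different triples $(\sigma,\vartheta,\omega)$ give different pairs of indices. By Lagrange's identity, the squares of all minors add up to at most $|\mathbf A|^2|\mathbf C|^2$. The Cauchy--Schwarz inequality therefore yields $|[\mathbf A,\mathbf C]|^2\le(n-2)|\mathbf A|^2|\mathbf C|^2$. Finally use $|\mathbf A||\mathbf C|\le\frac12|\nabla\mathbf G|^2$ and (\ref{system}).
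\end{proof}

\section{Flat normal bundles}
The next statement is proved in \cite[section 5]{FM2} with Heinz's expansion at boundary branch points. We follow the same two stages, which go back to H.\,C.\,Wente \cite{W}: vanishing of the gradient on the boundary, then unique continuation. For the first we use the Rellich--Pohozaev identity. For the second we use the simplest Carleman inequality, a case of the weighted $\bar\partial$-identity of L.\,H\"ormander \cite{H}.

\begin{theorem}
If $\mathbf S\equiv0$, then every critical ONS has $\mathbf T_1\equiv\mathbf T_2\equiv0$.
\end{theorem}
\begin{proof}
1. Since $\operatorname{tr}([\mathbf A,\mathbf C]\mathbf A)=0$, the matrix $\Delta\mathbf G=-[\mathbf G_u,\mathbf G_v]$ is orthogonal to $\mathbf P:=u\mathbf G_u+v\mathbf G_v$. Hence
\[
  \Big(\langle\mathbf P,\mathbf G_u\rangle-\frac u2|\nabla\mathbf G|^2\Big)_u
  +\Big(\langle\mathbf P,\mathbf G_v\rangle-\frac v2|\nabla\mathbf G|^2\Big)_v
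  =\langle\mathbf P,\Delta\mathbf G\rangle=0.
\]
On $\partial B$ we have $\mathbf G=0$ and so $|\mathbf P|=|\nabla\mathbf G|$. The divergence theorem gives $\frac12\int_{\partial B}|\nabla\mathbf G|^2\,ds=0$, that is, $\nabla\mathbf G=0$ on $\partial B$.

\medskip\noindent
2. Let $D:=\partial_u-i\partial_v$, $\overline D:=\partial_u+i\partial_v$ and $\lambda>0$. For an entry $g$ of $\mathbf G$, the function $f:=e^{\lambda|w|^2/2}Dg$ vanishes on $\partial B$, so $\|Df\|_2^2=-\iint_B\overline f\Delta f=\|\overline Df\|_2^2$. Expanding the squares, we get
\[
  \|\overline Df-\lambda wf\|_2^2-\|Df+\lambda\overline wf\|_2^2
  =-2\lambda\iint_B(u\partial_u+v\partial_v)|f|^2=4\lambda\|f\|_2^2.
\]
Here $\overline Df-\lambda wf=e^{\lambda|w|^2/2}\Delta g$. Since $\nabla\mathbf G$ is bounded, (\ref{growth}) gives $|\Delta\mathbf G|\le C|\nabla\mathbf G|$ for some constant $C$. Summation over the entries yields
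\[
  4\lambda\iint_Be^{\lambda|w|^2}|\nabla\mathbf G|^2
  \le\iint_Be^{\lambda|w|^2}|\Delta\mathbf G|^2
  \le C^2\iint_Be^{\lambda|w|^2}|\nabla\mathbf G|^2.
\]
Taking $4\lambda>C^2$, we find $\nabla\mathbf G\equiv0$.
\end{proof}

\section{Normal bundles of arbitrary curvature}
\subsection{A lemma on Green's function}
Green's function of the disc is $\phi(\zeta;w)=\frac1{2\pi}\log\big|\frac{w-\zeta}{1-\overline\zeta w}\big|$. For $w,\zeta\in\mathring B$ we set
\[
  k_w(\zeta):=2\pi|\nabla_w\phi(\zeta;w)|
  =\left|\frac1{w-\zeta}+\frac{\overline\zeta}{1-\overline\zeta w}\right|
  =\frac{1-|\zeta|^2}{|\zeta-w|\,|1-\overline\zeta w|}\,,
\]
with $k_w(w)=+\infty$.
\begin{lemma}
For every $w\in\mathring B$ and every continuous $f\colon B\to[0,+\infty)$,
\begin{equation}\label{linear}
  \frac1{2\pi}\iint_Bk_w\,f\le\sqrt{\frac{\|f\|_1\|f\|_\infty}{\pi}}\,.
\end{equation}
\end{lemma}
\begin{proof}
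1. We show that for $t>0$ the set $\{k_w>t\}$ is a disc of radius less than $1/t$. Put $q:=1-|w|^2$ and $s(\zeta):=|\zeta-w|^2/(1-|\zeta|^2)$. The identity $|1-\overline\zeta w|^2=|\zeta-w|^2+q(1-|\zeta|^2)$ gives
\[
  k_w^{-2}=s(s+q).
\]
Define $\tau>0$ by $\tau(\tau+q)=t^{-2}$. Then $k_w(\zeta)>t$ means $s(\zeta)<\tau$, that is, $|\zeta-w|^2<\tau(1-|\zeta|^2)$. After multiplying by $1+\tau$ and completing the square, this reads
\[
  |(1+\tau)\zeta-w|^2<\tau(\tau+q)=t^{-2}.
\]
It describes a disc of radius $\frac1{(1+\tau)t}$.

\medskip\noindent
2. We may assume $f\not\equiv0$. By Fubini's theorem and step 1,
\[
  \iint_Bk_w\,f=\int_0^\infty\bigg(\iint_{\{k_w>t\}}f\bigg)dt
  \le\int_0^\infty\min\Big\{\|f\|_1,\frac{\pi\|f\|_\infty}{t^2}\Big\}\,dt.
\]
Splitting the last integral at $t^2=\pi\|f\|_\infty/\|f\|_1$ shows that it equals $2\sqrt{\pi\|f\|_1\|f\|_\infty}$.
\end{proof}

\subsection{The pointwise bound for the torsion coefficients}
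\begin{theorem}
Let $X\in C^4(B,\mathbb R^{n+2})$, $n\ge2$, be a conformally parametrized immersion. Suppose that $\mathcal N$ is a critical ONS with
\[
  \kappa:=\sqrt{\frac{(n-2)\,\mathcal T_X(\mathcal N)}{8\pi}}<1.
\]
Then
\begin{equation}\label{main}
  \sqrt{|\mathbf T_1|^2+|\mathbf T_2|^2}\le\frac{\|\mathbf S\|_\infty}{1-\kappa}\quad\mbox{in}\ B.
\end{equation}
\end{theorem}
\begin{proof}
By (\ref{pot}), the left-hand side is $|\nabla\mathbf G|$. Its maximum $M$ over the closed disc is finite, because $\mathbf G\in C^3(B)$. Since $\mathbf G$ vanishes on $\partial B$, Green's formula reads $\mathbf G(w)=\iint_B\phi(\cdot\,;w)\,\Delta\mathbf G$. The density $\Delta\mathbf G$ is bounded, so we may differentiate once under the integral sign at $w\in\mathring B$ (see \cite[section 2.4 and Lemma 4.1]{GT}). With (\ref{growth}) we obtain
\[
  |\nabla\mathbf G(w)|\le\frac1{2\pi}\iint_Bk_w\,|\Delta\mathbf G|
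  \le\frac1{2\pi}\iint_Bk_w\bigg(\frac{\sqrt{n-2}}2\,|\nabla\mathbf G|^2+\|\mathbf S\|_\infty\bigg).
\]
Apply (\ref{linear}) to $f=|\nabla\mathbf G|^2$, for which $\|f\|_1=\frac12\mathcal T_X(\mathcal N)$ and $\|f\|_\infty=M^2$, and to $f=1$. Taking the supremum over $w$ gives
\[
  M\le\frac{\sqrt{n-2}}2\,\sqrt{\frac{\mathcal T_X(\mathcal N)}{2\pi}}\;M+\|\mathbf S\|_\infty=\kappa M+\|\mathbf S\|_\infty\,,
\]
which is (\ref{main}).
\end{proof}

\begin{corollary}[The estimate of Fr\"ohlich and M\"uller]
Let $n\ge3$, and let $\mathcal N$ be a critical ONS satisfying (\ref{FMcond}). Then $\kappa<1$, and (\ref{FMest}) holds with $c=\|\mathbf S\|_\infty/(1-\kappa)$.
\end{corollary}
\begin{proof}
Dropping the curvature term in (\ref{FMcond}) leaves $\sqrt{n-2}\,\kappa^2<1$, so $\kappa<1$. Now use $|T_{\sigma,i}^\vartheta|\le|\mathbf T_i|$ and (\ref{main}).
\end{proof}

\begin{remarks}\quad
\begin{itemize}
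\item[1.]
Step 1 of the lemma is what secures the full range (\ref{FMcond}). The pointwise bound $k_w(\zeta)\le2/|\zeta-w|$ would only give $2\kappa$ in place of $\kappa$, which is too weak for $3\le n\le17$.
\item[2.]
Unlike (\ref{FMcond}), the hypothesis $\kappa<1$ does not involve $\|\mathbf S\|_\infty$, and for $n=2$ it is always satisfied. We do not address the question, raised in \cite{FM2}, whether a bound independent of $\mathcal T_X(\mathcal N)$ exists for $n\ge3$.
\item[3.]
A.\,M.\,Bloch and A.\,Iserles \cite{BI} proved $\|[\mathbf A,\mathbf C]\|_F\le\|\mathbf A\|_F\|\mathbf C\|_F$ on $so(n)$, where $\|\cdot\|_F=\sqrt2\,|\cdot|$ is the Frobenius norm. If this is used in subsection 3.2, then $n-2$ can be replaced by $2$ in the definition of $\kappa$. Hence $\mathcal T_X(\mathcal N)<4\pi$ suffices for a pointwise bound in every codimension.
\end{itemize}
\end{remarks}

\end{document}
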